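\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}

\theoremstyle{definition}
\newtheorem{rk}[subsection]{Remark}
\newtheorem{definition}[subsection]{Definition}

\numberwithin{equation}{section}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\p}{\partial}

\begin{document}

\title[Every variety is birational to a free hypersurface]
{Every algebraic variety is birational to a free hypersurface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every irreducible complex algebraic variety of positive dimension is birational to a free projective hypersurface, which can be chosen smooth outside a linear subspace. We also construct irreducible free hypersurfaces in every dimension with arbitrary positive exponents, at least two of them greater than one.
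\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

A reduced hypersurface $D:f=0$ in the complex projective space $\PP^n$ is {\it free} when its sheaf of logarithmic vector fields is a direct sum of line bundles. Equivalently, the cone over $D$ is a free divisor in the sense of K. Saito \cite{KS}: the relations among the partial derivatives of $f$ form a free graded module. The degrees $d_1\leq \dots \leq d_n$ of a basis of this module are the {\it exponents} of $D$.

Reducible free hypersurfaces are abundant, for instance among hyperplane arrangements; see also \cite{BC}. Irreducible ones are much harder to find. Series of irreducible free curves were constructed by Simis and Toh\u aneanu \cite{ST} and by Nanduri \cite{N}, and Dimca and Sticlaru \cite{DS} found many more among the rational cuspidal curves. This led them to conjecture in \cite{DS} that every irreducible free plane curve is rational, and in \cite{DSnf} that every rational cuspidal curve is free or nearly free. A proof of the second conjecture was recently given by Zhang \cite{Z}. The first one was disproved by Artal Bartolo, Gorrochategui, Luengo and Melle-Hern\'andez \cite{AGLM}, using Kummer covers of particular rational curves. In higher dimension one has the classical discriminants and various explicit families, such as the surfaces in \cite{DSsurf}.

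These examples do not answer the question behind the first conjecture: what does freeness impose on the birational type of an irreducible hypersurface? We show that it imposes nothing, in any dimension.

\begin{thm}
\label{thmMAIN}
Let $V$ be an irreducible complex algebraic variety of dimension $n-1\geq 1$. Then $V$ is birational to a free hypersurface in $\PP^n$.

More precisely, there are a nonempty smooth affine open subset $U\subset V$ and a closed embedding $U\subset \C^n$ such that the closure $D$ of $U$ in $\PP^n$ is free and $D\setminus U$ is a linear subspace of dimension $n-2$.
\end{thm}

In particular, there are irreducible free hypersurfaces of general type in every dimension, and every abelian variety and every K3 surface has a free model.

The proof starts from the usual presentation of the function field of $V$ by one equation $h(y)=0$ over $\C(s_1,\dots,s_{n-1})$. The parameters $s_a$ are then turned into polynomial variables, one at a time. Throughout the process we keep a basis of logarithmic derivations whose leading terms form a diagonal matrix. It is essential that these derivations act on the remaining parameters as well as on the variables.

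In the second section we define these bases, called diagonal frames, and show that they give freeness once no parameter is left. In the third section we prove that a suitable primitive element has a diagonal frame, see Proposition \ref{propSTART}. The fourth section contains the main step, Proposition \ref{propSTEP}, which removes one parameter by a substitution $y\mapsto y+P$ with an explicit rational function $P$. The use of two widely separated powers of one variable in $P$ was suggested by the free curves in \cite{ST} and \cite{DSexp}.

In the last section we prove Theorem \ref{thmMAIN} and draw some consequences. We also show in Theorem \ref{thmEXP} that all sequences of positive exponents with $d_{n-1}\geq 2$ occur for irreducible hypersurfaces. For $n=2$ this is a result of \cite{DSexp}.

\section{Free divisors and diagonal frames} \label{sec2}

Let $f\in S=\C[x_0,\dots,x_n]$ be a reduced homogeneous polynomial, and let $E=\sum x_i\p_{x_i}$ be the Euler derivation. A derivation $\theta$ is {\it tangent} to $f$ if $f$ divides $\theta(f)$. The tangent derivations form the module $S\cdot E\oplus AR(f)$, where $AR(f)$ is the module of relations among the partial derivatives of $f$. The degree of a homogeneous derivation is the degree of its coefficients. We use Saito's criterion \cite{KS} in the following form.

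\begin{prop}
\label{propSAITO}
Let $\theta_1,\dots,\theta_n$ be homogeneous derivations tangent to $f$, of degrees $d_1,\dots,d_n$. If $E,\theta_1,\dots,\theta_n$ are linearly independent over $S$ and $1+d_1+\dots+d_n=\deg f$, then $D:f=0$ is free with exponents $d_1,\dots,d_n$.
\end{prop}

For integers $r\geq 0$ and $m\geq 1$ we set
$$K=\C(s_1,\dots,s_r),\qquad R=K[y_1,\dots,y_m],\qquad y=y_1,\qquad \p_a=\p/\p s_a.$$
Degrees in $R$ refer to the variables $y_j$ only. By a derivation of $R$ we always mean a $\C$-linear one. Such a derivation $\theta$ is determined by its {\it components} $\theta(s_a)$ and $\theta(y_j)$, which are arbitrary elements of $R$. Let $F_i$ be the set of derivations such that
$$\deg\theta(s_a)\leq i \ \text{ for all } a, \qquad \deg\theta(y_j)\leq i+1 \ \text{ for all } j.$$

\begin{definition}
\label{defFRAME}
Let $h\in R$ be irreducible of degree $d$. Let $e\geq 0$ and $k_2,\dots,k_m$ be integers such that $1\leq k_j\leq e$ and
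\begin{equation}
\label{eqSUM}
d=(r+1)e+1+k_2+\dots+k_m.
\end{equation}
A {\it diagonal frame} for $h$, of type $(e;k_2,\dots,k_m)$, is a family of derivations $\theta_0,\dots,\theta_r,\zeta_2,\dots,\zeta_m$ tangent to $h$ such that
$$\theta_0-y^{e+1}\p_y\in F_{e-1},\qquad \theta_a-y^e\p_a\in F_{e-1},\qquad \zeta_j-y^{k_j}\p_{y_j}\in F_{k_j-2}$$
for $1\leq a\leq r$ and $2\leq j\leq m$.
\end{definition}

\begin{lem}
\label{lemDET}
The derivations in a diagonal frame are linearly independent over $R$. Up to a factor in $K^*$, one has $h=y^d+(\text{terms of degree}<d)$.
\end{lem}

\proof
Consider the square matrix whose columns are the components of the frame. Give weight $0$ to the rows $s_a$ and weight $1$ to the rows $y_j$. Give weight $e$ to the columns $\theta_a$ and weight $k_j-1$ to the columns $\zeta_j$. The degree of an entry is at most the sum of its two weights, and only the monomials displayed in Definition \ref{defFRAME} reach this bound. By \eqref{eqSUM}, the determinant is therefore $\pm y^d$ plus terms of lower degree.

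Modulo $h$, the gradient of $h$ is nonzero and is orthogonal to all the columns. Hence $h$ divides the determinant, and the two have the same degree.
\endproof

From now on $h$ is normalized as in Lemma \ref{lemDET}. In particular it is monic in $y$.

\begin{prop}
\label{propFREE}
Assume that $r=0$, $m=n\geq 2$, and that $h\in\C[y_1,\dots,y_n]$ has a diagonal frame of type $(e;k_2,\dots,k_n)$. Then the closure $D\subset\PP^n$ of the hypersurface $h=0$ is free, with exponents $k_2,\dots,k_n,e$. The set of its points at infinity is a linear subspace of dimension $n-2$.
\end{prop}

\proof
Put $y_j=x_j/x_0$ and let $f$ be the homogenization of $h$. Since $k_j\leq e$, we can form the tangent derivation
$$\theta=\theta_0+\sum_{j=2}^n y^{e-k_j}y_j\,\zeta_j\ \equiv\ y^e\sum_{j=1}^n y_j\p_{y_j} \pmod{F_{e-1}}.$$
Homogenizing the components of $\theta$ and $\zeta_j$ gives derivations $\tilde\theta$ and $\tilde\zeta_j$ of $S$, of degrees $e+1$ and $k_j$, which kill $x_0$ and are tangent to $f$. We have $\tilde\theta\equiv x_1^eE$ modulo $x_0$. Hence $\theta^*=(\tilde\theta-x_1^eE)/x_0$ is a derivation of $S$ of degree $e$. It is tangent to $f$, because $x_0$ does not divide $f$.

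The derivations $E,\theta^*,\tilde\zeta_2,\dots,\tilde\zeta_n$ are linearly independent by Lemma \ref{lemDET}, and their degrees add up to $d$ by \eqref{eqSUM}. So Proposition \ref{propSAITO} applies. Finally, $f\equiv x_1^d$ modulo $x_0$, which gives the last claim.
\endproof

\section{A diagonal frame for a primitive element} \label{sec3}

Here we treat the case of a single variable, $m=1$.

\begin{prop}
\label{propSTART}
Let $L$ be the function field of an irreducible complex variety of dimension $r\geq 1$. Then there are a transcendence basis $s_1,\dots,s_r$ of $L$ and a primitive element $\alpha$ of $L$ over $K=\C(s_1,\dots,s_r)$ whose minimal polynomial $h\in K[y]$ has a diagonal frame.
\end{prop}

\proof
We first choose the transcendence basis so that
$$d=[L:K]\equiv 1 \pmod{r+1}.$$
Take a projective model of $L$ with an ample divisor $G$. Blow up $j$ smooth points, where $0\leq j\leq r$, and call $G_1,\dots,G_j$ the exceptional divisors. For large $t$, the divisor $tG-G_1-\dots-G_j$ is very ample, of degree $t^rG^r-j$. For one value of $j$ this degree is congruent to $1$ modulo $r+1$. A general linear projection to $\PP^r$ then gives the required basis. Write $d=(r+1)e+1$.

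The derivations $\p_a$ extend uniquely to $L$. Consider the $\C$-linear map
$$J:L\to L^{r+1},\qquad J(\alpha)=(\alpha,\p_1\alpha,\dots,\p_r\alpha).$$
Number the entries from $0$ to $r$. The vector $J(s_a\alpha)-s_aJ(\alpha)$ has $\alpha$ in position $a$ and zeros elsewhere. It follows that the image of $J$ spans $L^{r+1}$ over $K$. This image therefore contains the $\C$-span of a $K$-basis, and so it is Zariski dense in the $K$-vector space $L^{r+1}$.

Now consider the vectors $(\alpha_0,\dots,\alpha_r)\in L^{r+1}$ such that $L=K(\alpha_0)$ and the $d$ elements
$$\alpha_0^i\quad(0\leq i\leq e),\qquad \alpha_0^i\alpha_a\quad(0\leq i<e,\ 1\leq a\leq r)$$
form a $K$-basis of $L$. These vectors form a Zariski open set. It is not empty, since we may take $\alpha_0$ primitive and $\alpha_a=\alpha_0^{ae+1}$. Hence it contains $J(\alpha)$ for some $\alpha\in L$.

Let $h$ be the minimal polynomial of $\alpha$. Differentiating $h(\alpha)=0$, we see that a derivation $Q_0\p_y+\sum_a Q_a\p_a$, with $Q_0,Q_a\in K[y]$, is tangent to $h$ exactly when
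$$Q_0(\alpha)=\sum_{a=1}^r Q_a(\alpha)\,\p_a\alpha.$$
Expand the elements $\alpha^{e+1}$ and $\alpha^e\p_a\alpha$ in the above basis. This gives $r+1$ relations of this form, and the corresponding derivations $\theta_0,\theta_1,\dots,\theta_r$ are a diagonal frame of type $(e)$.
\endproof

\section{Turning a parameter into a variable} \label{sec4}

In this section $r\geq 1$ and $K'=\C(s_1,\dots,s_{r-1})$, so that $K=K'(s_r)$.

\begin{prop}
\label{propSTEP}
Let $h\in K[y_1,\dots,y_m]$ be an irreducible polynomial with a diagonal frame. Let $b\in K'[s_r]$ be a nonconstant monic squarefree polynomial such that $h$ and all the components of the frame have their coefficients in $A=K'[s_r,1/b]$. Then there is an irreducible polynomial $h'\in R'=K'[x,z_1,\dots,z_m]$ having a diagonal frame, with $x$ as first variable, such that
$$R'/(h')\simeq A[y_1,\dots,y_m]/(h)$$
as $K'$-algebras.
\end{prop}

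The idea is to translate $y$ by a function with poles of high order at the roots of $b$ and at infinity. We then find $m$ tangent derivations of low degree which, at all these poles, are very close to multiples of $\p_{z_1},\dots,\p_{z_m}$. They serve to remove the unwanted terms from the remaining $r$ derivations.

\proof
Let $(e;k_2,\dots,k_m)$ be the type of the frame, $d=\deg h$ and $\beta=\deg b$.

\medskip
\noindent{\it Step 1. The substitution.}
Adding a complex constant to $s_r$ changes neither the derivations $\p_a$ nor the hypotheses. After adding a general constant, we set $x=s_r$ and we may assume that every root $\alpha$ of $b$, in an algebraic closure of $K'$, satisfies
\begin{equation}
\label{eqROOT}
\alpha\neq 0,\qquad \alpha\neq(\beta+1)\sum_{a=1}^{r-1}s_a\p_a\alpha.
\end{equation}

The construction depends on three positive integers $M,g,\ell$. The letter $C$ denotes positive constants, which may change from line to line. They depend only on $h$, its frame and $b$, and not on $M,g,\ell$. Only finitely many such constants occur, and we assume that
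\begin{equation}
\label{eqLARGE}
M>C,\qquad g\geq C+2,\qquad \ell\geq (M+1)\beta+g+C
\end{equation}
for all of them. We set
$$n_a=g+a\ell\quad(0\leq a\leq r),\qquad N=n_r+\beta+1,\qquad H=N+M\beta,$$
$$q=x^N+\sum_{a=1}^{r-1}s_ax^{n_a}+x^g,\qquad P=q+b^{-M}.$$
The new variables are defined by
\begin{equation}
\label{eqSUB}
y=z_1+P,\qquad y_j=z_j\quad(2\leq j\leq m).
\end{equation}
Thus $A[y_1,\dots,y_m]=A[z]=R'[1/b]$.

For $Q\in K'(x)[z]$, let $|Q|$ be its total degree in $x,z_1,\dots,z_m$. Here the degree of a rational function of $x$ is the degree of its numerator minus that of its denominator. Let $v(Q)$ be the largest integer $t$ such that the coefficients of $b^{-t}Q$ have no pole at the roots of $b$. We write $O(i;t)$ for an element $Q\in A[z]$ with
$$|Q|\leq i\qquad\text{and}\qquad v(Q)\geq t.$$
Such an element lies in $R'$ if $t\geq 0$, and both bounds add under multiplication.

Put $Y=b^My=1+b^M(q+z_1)$ and $Y_0=1+b^Mq$. Both are equal to $x^H$ plus terms of lower degree, and for $k\geq 0$ one has
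\begin{equation}
\label{eqY}
Y^k=Y_0^k+O(kH-N+1;\,M).
\end{equation}
A monomial of degree at most $i$ in $y_1,\dots,y_m$ is $O(iN;-iM)$. By Lemma \ref{lemDET} it follows that
$$h':=b^{Md}h=Y^d+O(dH-N+C;\,M-C).$$
So $h'$ is an element of $R'$ of degree $dH$, and $h'\equiv 1$ modulo $b$. In particular $b$ is invertible modulo $h'$, and
\begin{equation}
\label{eqISO}
R'/(h')=A[y_1,\dots,y_m]/(h).
\end{equation}
Since $h$ is monic in $y$, this ring is a free $A$-module and embeds in the domain $R/(h)$. Hence $h'$ is irreducible, and $R'\cap hR=h'R'$. Consequently, an $R$-linear combination of the old frame is a derivation of $R'$ tangent to $h'$ as soon as its values on $s_1,\dots,s_r,z_1,\dots,z_m$ lie in $R'$. From now on, the components of a derivation are these values.

\medskip
\noindent{\it Step 2. The old frame in the new variables.}
For any derivation $\delta$ one has
$$\delta(z_1)=\delta(y)-\sum_{a=1}^r\p_aP\cdot\delta(s_a),\qquad \p_aP=O(N;\,-M-1).$$
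Let $\delta\in F_{i-1}$ be one of the differences in Definition \ref{defFRAME}, so that $i=e$ or $i=k_j-1$. Then
\begin{equation}
\label{eqERR}
\begin{aligned}
\delta(s_a)&=O\big((i-1)N+C;\,-(i-1)M-C\big),\\
\delta(z_j)&=O(iN+C;\,-iM-C).
\end{aligned}
\end{equation}

To a vector $u=(u_0,\dots,u_r)\in A^{r+1}$ we attach
$$\xi_u=\sum_{a=1}^ru_a\p_a,\qquad \nu(u)=u_0P-\xi_u(P),\qquad \theta_u=b^{Me}\sum_{a=0}^ru_a\theta_a.$$
We also write $u=(u_0,\xi_u)$, and we put $|u|=\max|u_a|$ and $v(u)=\min v(u_a)$. From \eqref{eqERR} we get
\begin{equation}
\label{eqTHETA}
\begin{aligned}
\theta_u(s_a)&=Y^eu_a+O\big(eH+|u|-N+C;\ v(u)+M-C\big),\\
\theta_u(z_1)&=Y^e\nu(u)+O\big(eH+|u|+C;\ v(u)-C\big),\\
\theta_u(z_j)&=O\big(eH+|u|+C;\ v(u)-C\big)\qquad(j\geq 2).
\end{aligned}
\end{equation}
In the second line, the term $Y^eu_0z_1$ has been absorbed in the error. Note also that
\begin{equation}
\label{eqNU}
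\nu(u)=\nu_0(u)+b^{-M-1}B(u),
\end{equation}
where $\nu_0(u)=u_0q-\xi_u(q)$ and $B(u)=bu_0+M\xi_u(b)$. The maps $\nu$, $\nu_0$ and $B$ are $A$-linear.

\medskip
\noindent{\it Step 3. The derivations of low degree.}
Consider the vector $\eta=(N,\xi)$, where
$$\xi=x\p_x+\sum_{a=1}^{r-1}(N-n_a)s_a\p_a.$$
The derivation $\xi$ multiplies each term of $q$ by $N$, except for the term $x^g$. Hence
$$\nu_0(\eta)=(N-g)x^g.$$
The polynomial $B(\eta)=Nb+M\xi(b)$ has degree at most $\beta$. Since $N-n_a=\beta+1+(r-a)\ell$, its value at a root $\alpha$ of $b$ is
$$M\,(\p_xb)(\alpha)\Big(\alpha-(\beta+1)\sum_{a=1}^{r-1}s_a\p_a\alpha-\ell\sum_{a=1}^{r-1}(r-a)s_a\p_a\alpha\Big).$$
By \eqref{eqROOT}, this vanishes for at most one value of $\ell$. We exclude these finitely many values, so that $B(\eta)$ is prime to $b$.

Now define
$$\zeta'_1=b^{M+1}\theta_\eta,\qquad W_1=Y_0^e\big((N-g)x^gb^{M+1}+B(\eta)\big),$$
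and, for $2\leq j\leq m$,
$$\zeta'_j=b^{Mk_j}\zeta_j,\qquad W_j=Y_0^{k_j}.$$
Each $W_j$ lies in $K'[x]$ and is prime to $b$. Its degree $k'_j$ is given by
$$k'_1=eH+(M+1)\beta+g,\qquad k'_j=k_jH\leq k'_1\quad(j\geq 2).$$
We apply \eqref{eqTHETA} and \eqref{eqNU} for $j=1$, and \eqref{eqERR} for $j\geq 2$. Then we replace $Y$ by $Y_0$ using \eqref{eqY}. As $N\geq g$, we obtain for all $1\leq j\leq m$
\begin{equation}
\label{eqZETA}
\zeta'_j=W_j\p_{z_j}+\rho_j,
\end{equation}
where every component of $\rho_j$ is $O(k'_j-g+C;\,M-C)$. In particular $\zeta'_j$ is a derivation of $R'$. After division by the leading coefficient of $W_j$, it is congruent to $x^{k'_j}\p_{z_j}$ modulo $F'_{k'_j-2}$. Here $F'_i$ denotes the filtration of Section \ref{sec2} for the ring $R'$ over $K'$.

\medskip
\noindent{\it Step 4. Vectors $u$ for which $\nu(u)$ is small.}
Call $u$ {\it admissible} if $bu_0,u_1,\dots,u_r\in K'[x]$. The admissible vectors form a $K'[x]$-module. We say that $u$ has {\it order} at most $i$ if $|u_a|\leq i$ for $0\leq a<r$ and $|u_r|\leq i+1$. The same term is used for $\xi_u$, ignoring $u_0$.

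The admissible vectors
$$w^0=\eta/(N-g),\qquad w^a=(0,-\p_a)\quad(1\leq a<r)$$
have order at most $0$, and $\nu_0(w^a)=x^{n_a}$ for $0\leq a<r$. Since $b(0)\neq 0$ by \eqref{eqROOT}, we also have the admissible vector
$$w=-\frac{1}{Nb(0)}\Big(N\,\frac{b-b(0)}{xb},\ \p_x\Big),$$
of order at most $-1$. It satisfies
$$\nu_0(w)=x^{N-1}/b+(\text{terms of degree}<n_{r-1}).$$
As $N-1-\beta=n_r$, the rational function $\nu_0(w)-x^{n_r}$ has degree less than $n_r$. Up to terms of degree less than $g$, it is therefore equal to $\sum_{a=0}^{r-1}f_ax^{n_a}$, with $f_a\in K'[x]$ of degree less than $\ell$. The vector $w^r=w-\sum_{a=0}^{r-1}f_aw^a$ is admissible of order at most $\ell-1$, and $|\nu_0(w^r)-x^{n_r}|<g$.

It follows that each of the $r$ vectors
$$u=x^\ell w^{a-1}-w^a\qquad(1\leq a\leq r)$$
is admissible of order at most $\ell$ and satisfies $|\nu_0(u)|<g$. Since $B(\eta)$ is prime to $b$, we can add to $u$ a multiple $\mu\eta$, with $\mu\in K'[x]$ of degree less than $(M+1)\beta$, so that $b^{M+1}$ divides $B(u)$. The added vector has order at most $\ell-1$, and it changes $\nu_0(u)$ by $(N-g)\mu x^g$. Moreover $|B(u)|\leq \ell+\beta$. So \eqref{eqLARGE} and \eqref{eqNU} show that the modified vectors satisfy
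\begin{equation}
\label{eqU}
|u|\leq \ell+1,\qquad v(u)\geq -1,\qquad \nu(u)=O(\ell;\,-1).
\end{equation}

Up to terms of order at most $\ell-1$, the corresponding derivations $\xi_u$ are
$$x^\ell\xi/(N-g),\quad -x^\ell\p_1,\ \dots,\ -x^\ell\p_{r-1}.$$
Taking $K'$-linear combinations, we get $r$ admissible vectors $u$ satisfying \eqref{eqU} whose derivations $\xi_u$ are, up to terms of order at most $\ell-1$,
\begin{equation}
\label{eqLEAD}
x^{\ell+1}\p_x,\quad x^\ell\p_1,\ \dots,\ x^\ell\p_{r-1}.
\end{equation}

\medskip
\noindent{\it Step 5. The derivations of high degree.}
Put $e'=eH+\ell$ and let $u$ be one of these $r$ vectors. By \eqref{eqTHETA} and \eqref{eqU},
$$\theta_u(z_j)=O(e'+C;\,-C)\qquad(1\leq j\leq m).$$
These components have degree at most $e+1$ in $z$. Since $W_j$ is prime to $b$, one has $A/(W_j)=K'[x]/(W_j)$. Dividing coefficient by coefficient, we can write
$$\theta_u(z_j)=p_jW_j+\sigma_j,$$
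where $p_j\in A[z]$, and $\sigma_j\in R'$ has degree less than $k'_j$ in $x$ and at most $e+1$ in $z$. By \eqref{eqLARGE},
$$|\sigma_j|\leq k'_1+e\leq e'.$$
Using again that $W_j$ is prime to $b$, we deduce that $p_j=O(e'-k'_j+C;\,-C)$. Therefore every component of $p_j\rho_j$ is $O(e'-g+C;\,M-C)$. Now set
$$\theta'_u=\theta_u-\sum_{j=1}^mp_j\zeta'_j.$$
By \eqref{eqTHETA} and \eqref{eqZETA},
\begin{align*}
\theta'_u(s_a)&=Y^eu_a+O(e'-g+C;\,M-C)&&(1\leq a\leq r),\\
\theta'_u(z_j)&=\sigma_j+O(e'-g+C;\,M-C)&&(1\leq j\leq m).
\end{align*}
By \eqref{eqLARGE}, the error terms lie in $R'$ and have degree less than $e'$. Hence $\theta'_u$ is a derivation of $R'$. In view of \eqref{eqLEAD}, the $r$ derivations $\theta'_u$ are congruent modulo $F'_{e'-1}$ to
$$x^{e'+1}\p_x,\quad x^{e'}\p_1,\ \dots,\ x^{e'}\p_{r-1},$$
the partial derivatives being now taken with $z$ fixed.

It remains to check the numerical conditions in Definition \ref{defFRAME}, for $r-1$ parameters and $m+1$ variables. We have $1\leq k'_j\leq k'_1\leq e'$. Since $r\ell+1+(M+1)\beta+g=H$, formula \eqref{eqSUM} gives
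$$re'+1+\sum_{j=1}^mk'_j=H\Big((r+1)e+1+\sum_{j=2}^mk_j\Big)=dH=\deg h'.$$
So the derivations $\theta'_u$ and the normalized $\zeta'_j$ form a diagonal frame for $h'$, of type $(e';k'_1,\dots,k'_m)$.
\endproof

\section{Irreducible free hypersurfaces in all dimensions} \label{sec5}

\proof[Proof of Theorem \ref{thmMAIN}]
Let $L=\C(V)$. We prove the following assertion by descending induction on $r=n-1,\dots,0$.

\smallskip
{\it There are a nonempty smooth affine open subset $U\subset V$, algebraically independent functions $s_1,\dots,s_r\in\OO(U)$ generating a field $K$, and an irreducible polynomial $h\in K[y_1,\dots,y_{n-r}]$ with a diagonal frame, such that $K[y_1,\dots,y_{n-r}]/(h)$ is isomorphic over $K$ to the subring $K\cdot\OO(U)$ of $L$.}
\smallskip

For $r=n-1$ we use Proposition \ref{propSTART} and take any nonempty smooth affine open subset $U$ on which the $s_a$ are regular. The ring $K\cdot\OO(U)$ is a domain algebraic over $K$. Hence it is a field, equal to $L$.

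Assume that the assertion holds for some $r\geq 1$, and choose $b$ and $A$ as in Proposition \ref{propSTEP}. Then $A[y_1,\dots,y_{n-r}]/(h)$ and $A\cdot\OO(U)$ are finitely generated $A$-subalgebras of $L$ with the same $K$-span. After adding finitely many irreducible factors to $b$, we may assume that they are equal. Let $b_0\in\C[s_1,\dots,s_r]$ be obtained from $b$ by clearing its denominators in $\C[s_1,\dots,s_{r-1}]$, and put $U'=U\setminus\{b_0=0\}$. Then $A\cdot\OO(U)=K'\cdot\OO(U')$, and Proposition \ref{propSTEP} gives the assertion for $r-1$.

For $r=0$ we obtain $\OO(U)\simeq\C[y_1,\dots,y_n]/(h)$, where $h$ has a diagonal frame. We conclude by Proposition \ref{propFREE}.
\endproof

\begin{cor}
\label{corBIR}
(i) For every $n\geq 2$ and every $\kappa\in\{-\infty,0,1,\dots,n-1\}$, there is an irreducible free hypersurface in $\PP^n$ whose desingularization has Kodaira dimension $\kappa$.

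\noindent (ii) The fundamental group of any smooth complex projective variety is the fundamental group of a desingularization of an irreducible free surface in $\PP^3$.
\end{cor}

\proof
The Kodaira dimension and the fundamental group are birational invariants of smooth projective varieties. All the listed values of $\kappa$ occur for products of $n-1$ curves. All the groups in (ii) occur for smooth projective surfaces, by the Lefschetz hyperplane theorem or by taking a product with a projective space. Now apply Theorem \ref{thmMAIN}.
\endproof

\begin{rk}
\label{rkMAIN}
(i) In the last step of the induction one has $r=1$, so $H$ takes all large values as $\ell$ varies. Hence $V$ has free models whose degrees are all the large multiples of a fixed integer.

(ii) Let $J_f$ be the Jacobian ideal of a free hypersurface $D:f=0$ in $\PP^n$, $n\geq 2$. The Milnor algebra $S/J_f$ has projective dimension at most $2$, so $J_f$ is saturated. Thus $D$ is projectively rigid in the sense used in \cite{DS}: its locally trivial first order deformations in $\PP^n$ all come from projective transformations, see \cite{Se}. By Theorem \ref{thmMAIN}, every variety of positive dimension has a hypersurface model which is rigid in this sense.

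(iii) The substitutions \eqref{eqSUB} are Cremona transformations. So the free model is Cremona equivalent to the hypersurface given by Proposition \ref{propSTART}. That proposition, however, chooses the primitive element, and we do not claim that every given hypersurface is Cremona equivalent to a free one.
\end{rk}

The models in Theorem \ref{thmMAIN} have very large exponents. For rational hypersurfaces a diagonal frame can be written down directly, and the exponents can be prescribed.

\begin{thm}
\label{thmEXP}
Let $n\geq 2$ and let $1\leq d_1\leq\dots\leq d_n$ be integers with $d_{n-1}\geq 2$. Put $a_i=d_1+\dots+d_{i-1}$ for $1\leq i\leq n$, $k=a_n$ and $d=k+d_n+1$. Then
$$D:\ x^d+x^kt^{d-k}+\sum_{i=1}^{n-1}z_i\,x^{a_i}t^{d-1-a_i}=0$$
is an irreducible rational hypersurface in $\PP^n$, and it is free with exponents $d_1,\dots,d_n$. In particular, $\PP^n$ contains irreducible free hypersurfaces which are not cones in every degree $d\geq n+3$.
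\end{thm}

\proof
Let $h$ be the polynomial obtained by setting $t=1$. Since $a_1=0$, the hypersurface $h=0$ is a graph, hence irreducible and rational. Its closure is $D$. The derivation
$$\eta=x\p_x+\sum_{i=1}^{n-1}(d-a_i)z_i\p_{z_i}$$
satisfies $\eta(h)=d\cdot h-(d-k)x^k$. Therefore the derivations
$$\zeta_i=x^{d_i}\p_{z_i}-\p_{z_{i+1}}\quad(1\leq i\leq n-2),\qquad \zeta_{n-1}=x^{d_{n-1}}\p_{z_{n-1}}+\frac{\eta}{d-k}$$
are tangent to $h$. One has $\zeta_i-x^{d_i}\p_{z_i}\in F_{d_i-2}$ for all $i$; for $i=n-1$ this uses $d_{n-1}\geq 2$. Next, the derivation
$$\delta=\p_x-kx^{d_{n-1}-1}\p_{z_{n-1}}-\sum_{i=2}^{n-1}a_iz_ix^{d_{i-1}-1}\p_{z_{i-1}}$$
lies in $F_{d_n-1}$ and satisfies $\delta(h)=d\cdot x^{d-1}$. Hence
$$\theta_0=x^{d_n}\eta+\frac{d-k}{d}\,\delta-\sum_{i=1}^{n-1}(d-a_i)z_ix^{d_n-d_i}\zeta_i$$
is tangent to $h$ and is congruent to $x^{d_n+1}\p_x$ modulo $F_{d_n-1}$. This is a diagonal frame of type $(d_n;d_1,\dots,d_{n-1})$, and Proposition \ref{propFREE} applies.

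Since $d_1\geq 1$, there is no relation of degree $0$ among the partial derivatives, so $D$ is not a cone. The exponents $1,\dots,1,2,d-n-1$ give the last claim.
\endproof

For $n=2$ the hypothesis $d_1\geq 2$ in Theorem \ref{thmEXP} is also necessary, as shown in \cite{DS}.

\end{document}
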